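\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{The sharp critical Lieb--Thirring inequality in one dimension:
arbitrary backgrounds, trees, and stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For any non-negative Schr\"odinger operator $H_0$ on an interval or a tree
and any function $f\ge0$, we find the smallest weight $w$ such that the
negative eigenvalues $-E_j$ of $H_0-\nu$ obey $\sum f(E_j)\le\int w\,d\nu$.
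This gives the sharp constants in the critical inequalities of Ekholm and
Frank and on star graphs. On the line we add a remainder to the bound of
Hundertmark, Lieb and Thomas, and deduce stability of optimal order.
\end{abstract}

\section{Introduction}

Let $-E_1\le -E_2\le\dots<0$ be the negative eigenvalues of
$-\partial_x^2-U$ on $L^2(\R)$, where $U\ge0$. The Lieb--Thirring
inequalities
\[
  \sum_j E_j^\gamma\le L_{\gamma,1}\int U(x)^{\gamma+1/2}\,dx
\]
were proved in \cite{LT} for $\gamma>1/2$ and by Weidl \cite{Weidl} for
$\gamma=1/2$. At this critical exponent the right side is linear in $U$, so
$U\,dx$ may be replaced by a finite measure $\nu$. Hundertmark, Lieb and
Thomas \cite{HLT} showed that
\begin{equation}\label{eq:HLT}
  \sum_j\sqrt{E_j}\le\frac12\,\nu(\R),
\end{equation}
with equality exactly when $\nu$ is a point mass.

The best constants for $\gamma\ge3/2$ go back to \cite{LT,AL}. Read and
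Schulz \cite{RS} recently found $L_{1,1}$, and the preprints \cite{OpenAI}
treat all of $1/2<\gamma<3/2$, including matrix potentials and the cases of
equality. The bound (\ref{eq:HLT}) itself has been carried over to
operator-valued potentials \cite{HLW} and to Jacobi matrices \cite{HS}. In
all of these sharp results the unperturbed operator is translation
invariant.

For other unperturbed operators less is known. Frank, Simon and Weidl
\cite{FSW} allow a background with a ground state that is bounded above and
below, at the price of a factor depending on the ratio of these bounds.
Ekholm and Frank \cite{EF} proved for $-\partial_x^2-1/(4x^2)-U$ on the
half-line that
\begin{equation}\label{eq:EF}
  \sum_jE_j^\gamma\le C_\gamma\int_0^\infty U(x)\,x^{1-2\gamma}\,dx,
  \qquad 0<\gamma\le\tfrac12,
\end{equation}
with $0.533\le C_{1/2}\le1.185$. They use bracketing, and name the loss of
translation invariance as the obstacle to the method of \cite{HLT}. On
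metric trees, Ekholm, Frank and Kova\v r\'\i k \cite{EFK} obtained
(\ref{eq:HLT}) with $1$ in place of $1/2$, while sharp constants are known
for $\gamma\ge2$ \cite{DH}. On a star with $N$ infinite edges,
Demirel-Frank \cite{DF} obtained the constant $1/2$ for even $N$ and a
larger one for odd $N$.

A point mass shows what one can hope for. Let $H_0\ge0$ be the unperturbed
operator and let $g_E(x)$ be the diagonal of the kernel of $(H_0+E)^{-1}$.
Then $H_0-c\delta_x$ has the eigenvalue $-E$ exactly when $c\,g_E(x)=1$. A
bound $\sum f(E_j)\le\int w\,d\nu$ therefore requires
\begin{equation}\label{eq:wf}
  w(x)\ge w_f(x):=\sup_{E>0}f(E)\,g_E(x).
\end{equation}
Our main result is that this condition is also sufficient, for every
background on an interval or a tree and for every function $f\ge0$. The
bound (\ref{eq:HLT}) is the case $g_E=1/(2\sqrt E)$, $f(E)=\sqrt E$. The
lower bound for $C_\gamma$ found in \cite{EF} turns out to be the sharp
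constant,
\[
  C_\gamma=\sup_{s>0}s^{2\gamma}I_0(s)K_0(s),\qquad C_{1/2}=0.533\ldots,
\]
and (\ref{eq:HLT}) holds on every metric tree in which each point lies on a
copy of $\R$, odd stars included. An example shows that the result can fail
on a graph with one cycle.

Our second result strengthens (\ref{eq:HLT}) in its original setting. The
proof in \cite{HLT} contains a remainder, but it involves the unknown $E_1$
and $E_2$ and only the top eigenvalue of the Birman--Schwinger operator. We
prove
\[
  \sum_j\sqrt{E_j}\le\frac12\int\Big(1-\frac{\Theta(x)}{240}\Big)\,\nu(dx),
\]
where $\Theta(x)$ measures how far $\nu$ is from an isolated point mass
near $x$. It is positive everywhere unless $\nu$ is a point mass. As a
consequence, the deficit in (\ref{eq:HLT}) controls linearly the distance
from $\nu$ to a sum of well separated point masses. For the lowest
eigenvalue alone and $\gamma>1/2$, stability is due to Carlen, Frank and
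Lieb \cite{CFL}. We make no claim that $1/240$ is optimal.

The proofs build on \cite{HLT}, from which we take the monotonicity of
partial sums of Birman--Schwinger eigenvalues and the telescoping argument.
That monotonicity was proved for kernels $\e^{-|\mathcal J(x)-\mathcal J(y)|}$
with general increasing $\mathcal J$, but applied only to linear
$\mathcal J$. The new step in Section \ref{sec:interval} is to normalize
the Green function by its diagonal and to absorb the normalizations at all
energies into one measure. On trees a maximum principle replaces the
explicit Green function. The remainder requires a quantitative, local form
of the monotonicity, which we prove in Section \ref{sec:remainder}.

\section{Proof of the main result for intervals}\label{sec:interval}

Let $X\subset\R$ be an open interval and let $q\in L^1_{\rm loc}(X)$ be
real. Let $H_0\ge0$ be a self-adjoint realization of $-\partial_x^2+q$ with
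separated boundary conditions. For $E>0$ we write $G_E(x,y)$ for the kernel
of $(H_0+E)^{-1}$ and put $g_E(x)=G_E(x,x)$. We call a Borel measure
$\nu\ge0$ on $X$ \emph{admissible} if $\int g_1\,d\nu<\infty$. As recalled
below, $H_0-\nu$ is then defined as a form sum and has discrete negative
spectrum.

\begin{theorem}\label{thm:main}
Let $\nu$ be admissible, let $-E_1\le-E_2\le\dots<0$ be the negative
eigenvalues of $H_0-\nu$, and let $f:(0,\infty)\to[0,\infty)$ be any
function. Then
\begin{equation}\label{eq:main}
  \sum_jf(E_j)\le\int_X\sup_j\big(f(E_j)\,g_{E_j}(x)\big)\,\nu(dx)
  \le\int_Xw_f\,d\nu .
\end{equation}
If the middle term is finite and non-zero, the first inequality is an
equality if and only if $\nu$ is a point mass. The weight $w_f$ in
(\ref{eq:wf}) cannot be lowered at any point.
\end{theorem}

We start with some standard facts. All functions are real. Let $h_E$ be the
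closed form of $H_0+E$ and let $\cF$ be its domain. The kernel $G_E$ is
continuous and positive semidefinite, so the Schwarz inequality gives
$u(x)^2\le g_E(x)h_E[u]$ for $u=(H_0+E)^{-1}\varphi$, $\varphi\in L^2$.
These $u$ are dense in $\cF$. It follows that $\cF\subset C(X)$, that
$G_E(\cdot,x)\in\cF$, and that
\begin{equation}\label{eq:repr}
  u(x)=h_E[G_E(\cdot,x),u],\qquad
  g_E(x)=\max_{0\ne u\in\cF}\frac{u(x)^2}{h_E[u]}>0 .
\end{equation}
In particular the functions $g_E$ are mutually comparable. Admissibility is
thus automatic if $f\not\equiv0$ and the right side of (\ref{eq:main}) is
finite. The restriction map $\cR:(\cF,h_E)\to L^2(\nu)$ has squared
Hilbert--Schmidt norm $\int g_E\,d\nu$, so an admissible $\nu$ is a
form-compact perturbation of $H_0$. The Birman--Schwinger operator
$\cR\cR^*$ has the kernel $G_E$.

For $x\le y$ one has $G_E(x,y)=\psi_-(x)\psi_+(y)$, where $\psi_\pm$ solve
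$-\psi''+(q+E)\psi=0$ and $\psi_-'\psi_+-\psi_-\psi_+'=1$
\cite[Section 9.2]{Teschl}. Since $g_E>0$, we may take $\psi_\pm>0$. Then
$(\log(\psi_-/\psi_+))'=1/g_E$, which gives the known formula
(cf.\ \cite{DaH})
\begin{equation}\label{eq:C}
  C_E(x,y):=\frac{G_E(x,y)}{\sqrt{g_E(x)g_E(y)}}
  =\exp\Big(-\Big|\int_x^y\frac{dz}{2g_E(z)}\Big|\Big).
\end{equation}
We shall use only (\ref{eq:repr}) and two consequences of (\ref{eq:C}).
\begin{itemize}
\item[(i)] $G_E$ is continuous and strictly positive.
\item[(ii)] For $E<E'$ the kernel $C_{E'}/C_E$ is positive semidefinite. It
equals $1$ on the diagonal and is less than $1$ elsewhere.
\end{itemize}
To see (ii), note that (\ref{eq:repr}) gives
\[
  g_E(z)-g_{E'}(z)=(E'-E)\,\langle G_E(\cdot,z),G_{E'}(\cdot,z)\rangle>0 .
\]
Hence $C_{E'}/C_E=\e^{-|\mathcal J(x)-\mathcal J(y)|}$ with $\mathcal J$
strictly increasing, and $\e^{-|s|}$ has a positive Fourier transform.

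In proving (\ref{eq:main}) we may assume that there is a negative
eigenvalue and that the measure
\[
  \sigma(dx):=\sup_j\big(f(E_j)\,g_{E_j}(x)\big)\,\nu(dx)
\]
is finite. Let $\cL_E$ be the operator on $L^2(\sigma)$ with kernel $C_E$.
Then $\cL_E=\cA_E\cA_E^*$, where
\[
  \cA_E:(\cF,h_E)\to L^2(\sigma),\qquad \cA_Eu=u/\sqrt{g_E}.
\]
Thus $\cL_E\ge0$, and $\tr\cL_E=\sigma(X)$ for every $E$. Let
$\lambda_1(E)\ge\lambda_2(E)\ge\dots$ be its eigenvalues, continued by
zeros if necessary, and put $S_n(E)=\sum_{j\le n}\lambda_j(E)$.

\begin{theorem}[Comparison with $\cL_E$]\label{thm:comp}
If $H_0-\nu$ has at least $n$ negative eigenvalues, then
\begin{equation}\label{eq:comp}
  \sum_{j\le n}f(E_j)\le
  S_n(E_n)-\sum_{j<n}\big(S_j(E_{j+1})-S_j(E_j)\big).
\end{equation}
\end{theorem}

\begin{proof}
On the span of the first $j$ eigenfunctions of $H_0-\nu$ we have
$\int u^2\,d\nu\ge h_{E_j}[u]$. On this $j$-dimensional space the
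definition of $\sigma$ gives
\[
  \|\cA_{E_j}u\|^2=\int\frac{u^2}{g_{E_j}}\,d\sigma
  \ge f(E_j)\int u^2\,d\nu\ge f(E_j)\,h_{E_j}[u].
\]
The min-max principle for $\cA_{E_j}^*\cA_{E_j}$ yields
$f(E_j)\le\lambda_j(E_j)$. Now write $\lambda_j=S_j-S_{j-1}$, with $S_0=0$,
and sum over $j\le n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:mono} below, each difference subtracted in
(\ref{eq:comp}) is non-negative. Since $S_n\le\sigma(X)$, this proves the
first inequality in (\ref{eq:main}). The second is immediate; $w_f$ is
lower semicontinuous, hence measurable.

If $\nu=c\delta_x$, the eigenvalue equation reads
$u=c\,u(x)\,G_E(\cdot,x)$. There is at most one negative eigenvalue, and it
is determined by $c\,g_E(x)=1$. So the first inequality is an equality. As
$x$ and $E$ can be prescribed, every valid weight satisfies (\ref{eq:wf}).

Suppose finally that $0<\sigma(X)<\infty$ and that $\nu$ is not a point
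mass. The density of $\sigma$ is then positive everywhere, so $\sigma$ is
not a point mass either. If there is only one eigenvalue, Lemma
\ref{lem:mono} gives $f(E_1)\le S_1(E_1)<S_1(E_1/2)\le\sigma(X)$. If there
are more, then $E_1>E_2$. Indeed, the Birman--Schwinger operator at $E_1$
has norm $1$ and a strictly positive kernel, so its eigenvalue $1$ is
simple by the Perron--Frobenius theorem. For every $n\ge2$ the right side
of (\ref{eq:comp}) is therefore at most
$\sigma(X)-(S_1(E_2)-S_1(E_1))<\sigma(X)$.
\end{proof}

We postpone the lemma to give an application. Here $I_\ell$ and $K_\ell$
are the modified Bessel functions.

\begin{corollary}[Sharp constants on the half-line]\label{cor:bessel}
Let $\ell\ge0$ and $0\le\gamma\le1/2$, not both zero. Let $H_0$ be the
Friedrichs extension of $-\partial_x^2+(\ell^2-\frac14)x^{-2}$ on
$(0,\infty)$. For $U\ge0$ the negative eigenvalues of $H_0-U$ satisfy
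\[
  \sum_jE_j^\gamma\le
  \Big(\sup_{s>0}s^{2\gamma}I_\ell(s)K_\ell(s)\Big)
  \int_0^\infty U(x)\,x^{1-2\gamma}\,dx ,
\]
and the constant is the best possible.
\end{corollary}

\begin{proof}
Here $g_E(x)=x\,I_\ell(\sqrt E x)K_\ell(\sqrt E x)$. For $f(E)=E^\gamma$
the weight $w_f$ is thus $x^{1-2\gamma}$ times the stated constant, which
is finite by the asymptotics of $I_\ell K_\ell$ at $0$ and $\infty$. For
sharpness fix $s>0$ and let $U$ run through approximations of
$\delta_s/g_1(s)$ with supports shrinking to $s$. The trial function
$G_1(\cdot,s)$ shows that $\liminf E_1\ge1$. Any valid constant is
therefore at least $s^{2\gamma-1}g_1(s)=s^{2\gamma}I_\ell(s)K_\ell(s)$.
\end{proof}

The case $\ell=0$ is (\ref{eq:EF}). The case $\ell=1/2$ is the Dirichlet
Laplacian, where the constant is $\sup_s s^{2\gamma-1}(1-\e^{-2s})/2$. This
sharp family joins Bargmann's bound \cite{Bargmann} at $\gamma=0$ to
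(\ref{eq:HLT}) at $\gamma=1/2$.

Theorem \ref{thm:main} also refines (\ref{eq:HLT}) for $-\partial_x^2+V$ on
$\R$ when $V$ changes sign. Take $q=V_+$ and $\nu=V_-\,dx$. By
(\ref{eq:repr}) the weight $\sup_j\sqrt{E_j}\,g_{E_j}$ is at most $1/2$,
and it retains the effect of the repulsive part $V_+$.

On an interval the next lemma is essentially \cite[Lemma 4]{HLT}. We give a
proof that uses only (i) and (ii). It is the majorization argument for
Schur products \cite{BS}, and is close to the averaging in \cite{HLW}.

\begin{lemma}[Monotonicity]\label{lem:mono}
If $E<E'$, then $S_n(E')\le S_n(E)$ for all $n$. If $\sigma$ is not
concentrated at one point, then $S_1(E')<S_1(E)$.
\end{lemma}

\begin{proof}
By (ii), $C_{E'}/C_E$ is the reproducing kernel of a separable Hilbert
space of continuous functions. An orthonormal basis $(\xi_k)$ of that space
satisfies
\[
  \frac{C_{E'}(x,y)}{C_E(x,y)}=\sum_k\xi_k(x)\xi_k(y),\qquad
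  \sum_k\xi_k(x)^2=1 .
\]
By dominated convergence, $\cL_{E'}=\sum_k\xi_k\cL_E\xi_k$ weakly. Let $P$
be an orthogonal projection of rank at most $n$. Then
$P'=\sum_k\xi_kP\xi_k$ satisfies $0\le P'\le1$ and $\tr P'\le n$, so
$\tr P\cL_{E'}=\tr P'\cL_E\le S_n(E)$. Maximizing over $P$ proves the first
claim.

By (i), $\cL_{E'}$ has a normalized top eigenfunction $\phi$ that is
positive $\sigma$-almost everywhere. If $\sigma\otimes\sigma$ charges the
complement of the diagonal, (ii) gives
$\langle\phi,\cL_{E'}\phi\rangle<\langle\phi,\cL_E\phi\rangle\le S_1(E)$.
\end{proof}

\section{Extension to trees}\label{sec:trees}

Trees are assumed connected and locally finite. We consider two settings.

In the \emph{metric} setting, $X$ is a metric tree whose edges have finite
or infinite length, and $q\in L^1_{\rm loc}(X)$ is bounded below. The
operator $H_0$ belongs to the form $\int(u'^2+qu^2)\,dx$ on
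$\cF=\{u\in H^1(X):qu^2\in L^1\}$. Functions in $H^1(X)$ are continuous, so
$H_0$ has Kirchhoff conditions at the vertices.

In the \emph{discrete} setting, $X$ is the vertex set of a tree and $H_0$
is a bounded real symmetric matrix on $\cF=\ell^2(X)$. Its off-diagonal
entries are negative between neighbours and zero otherwise. This includes
Jacobi matrices with arbitrary bounded coefficients.

\begin{theorem}\label{thm:tree}
In both settings, Theorem \ref{thm:main} holds for every $H_0\ge0$.
\end{theorem}

\begin{proof}
Evaluation at $x$ is a bounded functional on $\cF$ that depends
continuously on $x$. So (\ref{eq:repr}) holds and $G_E$ is continuous. It
remains to check the positivity in (i) and property (ii), with $C_E$
defined by the first equality in (\ref{eq:C}). The forms have two evident
properties:
\begin{itemize}
\item[(a)] If $u\in\cF$, then $|u|\in\cF$ and $h_E[|u|]\le h_E[u]$.
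\item[(b)] If $u\in\cF$ vanishes at $z$ and $Y$ is a component of
$X\setminus\{z\}$, then $u1_Y\in\cF$ and $h_E[u,u1_Y]=h_E[u1_Y]$.
\end{itemize}

The function $\eta_z^E=G_E(\cdot,z)/g_E(z)$ is the unique minimizer of
$h_E$ under the constraint $u(z)=1$. By (a) it is non-negative. Away from
$z$ it solves $(H_0+E)\eta=0$. Suppose it vanishes at $x$. In the metric
setting its outgoing derivatives at $x$ are non-negative and add up to
zero. They all vanish, and so $\eta^E_z=0$ near $x$. In the discrete
setting the equation at $x$ forces $\eta^E_z=0$ at all neighbours of $x$.
In both cases connectedness contradicts $\eta_z^E(z)=1$. This proves (i).

For $x\ne z$ put
\[
  k=G_E(\cdot,x)-G_E(z,x)\,\eta_z^E .
\]
This function represents evaluation at $x$ on $\{u\in\cF:u(z)=0\}$. It is a
positive multiple of the unique minimizer of $h_E$ under $u(z)=0$,
$u(x)=1$. So $k\ne0$, and $k\ge0$ by (a). If $Y$ is a component of
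$X\setminus\{z\}$ not containing $x$, then (b) gives
$h_E[k1_Y]=(k1_Y)(x)=0$. Hence $k=0$ on $Y$, which means that
\begin{equation}\label{eq:markov}
  C_E(x,y)=C_E(x,z)\,C_E(z,y)\qquad\text{if $z$ lies between $x$ and $y$.}
\end{equation}
Now let $E<E'$. Since $k(z)=0$, we have
$h_E[k,\eta_z^E]=h_{E'}[k,\eta_z^{E'}]=0$. Therefore
\[
  \eta_z^E(x)-\eta_z^{E'}(x)=h_E[k,\eta_z^E-\eta_z^{E'}]
  =(E'-E)\,\langle k,\eta_z^{E'}\rangle>0 .
\]
As $C_E(x,z)^2=\eta_z^E(x)\,\eta_x^E(z)$, the function $d=\log(C_E/C_{E'})$
is positive off the diagonal. By (\ref{eq:markov}) it is additive along
paths.

That $\e^{-d}$ is positive semidefinite for such a tree metric $d$ is
classical, and we recall why. Finitely many points of $X$, together with
the branch points of the paths between them, are the vertices of a finite
tree. Fix a root and assign orthonormal vectors $\mathbf e_{ab}$ to the
edges $ab$ of this tree. Put $\Phi(x)=\sum\sqrt{d(a,b)}\,\mathbf e_{ab}$,
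summed over the edges between the root and $x$. Then
$\e^{-d(x,y)}=\e^{-|\Phi(x)-\Phi(y)|^2}$, and the Gaussian kernel is
positive semidefinite. This proves (ii).
\end{proof}

\begin{corollary}[Sharp constant on trees]
Let $X$ be a metric tree in which every point lies on an isometric copy of
$\R$, for instance a star with $N\ge2$ infinite edges. Let $q=0$ and let
$\nu$ be finite. Then $\sum_j\sqrt{E_j}\le\frac12\nu(X)$, and $\frac12$ is
the best constant for each such tree.
\end{corollary}

\begin{proof}
Restricting $u$ to a line through $x$ gives $2\sqrt E\,u(x)^2\le h_E[u]$.
Thus $\sqrt E\,g_E\le1/2$, and Theorem \ref{thm:tree} applies. If $x$ is
interior to an edge, a cut-off of $\e^{-\sqrt E\dist(\cdot,x)}$ in
(\ref{eq:repr}) shows that $\sqrt E\,g_E(x)\to1/2$ as $E\to\infty$.
\end{proof}

\noindent\textbf{Remark.} Theorem \ref{thm:tree} can fail on a graph with
one cycle. Let
\[
  H_0=\begin{pmatrix}a-J&-B\\-B^T&0\end{pmatrix},\quad
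  J=\begin{pmatrix}0&3&0\\3&0&3\\0&3&0\end{pmatrix},\quad
  B=\frac1{\sqrt2}\begin{pmatrix}1&0&0&1\\0&\sqrt2&0&0\\0&0&1&1\end{pmatrix}.
\]
The graph is a square with three pendant edges. Let $\nu$ give mass $a$ to
each of the first three vertices. Then $H_0-\nu$ does not depend on $a$. It
has three negative eigenvalues $-E_j$, given by the positive roots of
$\det(E-J-BB^T/E)=0$. These are $2^{-1/2}$ and the two positive roots of
$(E^2-\frac32)(E^2-1)=18E^2$. Hence
\[
  c:=\sum_j\big(E_j-E_j^{-1}\big)
  =\Big(1-\sqrt{2/3}\Big)\sqrt{41/2+\sqrt6}-2^{-1/2}>0 .
\]
As $a\to\infty$ the bottom of the spectrum of $H_0$ tends to $0$. A small
shift of the energy, which does not affect (\ref{eq:main}), thus makes
$H_0\ge0$ and keeps the three eigenvalues negative. On the first three
vertices the Schur complement formula gives
$a\,g_E=1-(E-E^{-1})/a+O(a^{-2})$. Choose $f(E_j)=1+(E_j-E_j^{-1})/a$ and
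$f=0$ elsewhere. The left side of (\ref{eq:main}) is then $3+c/a$, while
the right side is $3+O(a^{-2})$.

\section{A remainder term on the line}\label{sec:remainder}

We return to $H_0=-\partial_x^2$ on $\R$ and a finite measure $\nu\ne0$.
The quantity to be bounded from below is the deficit
\[
  \cD:=\nu(\R)-2\sum_j\sqrt{E_j}.
\]
It is convenient to use the variable $t=2\sqrt E$ and to write
\[
  k_t[\psi]=\int\Big(\psi'^2+\frac{t^2}4\psi^2\Big)\,dy,\qquad
  v_x(y)=\e^{-t|y-x|/2}.
\]
Then $k_t[v_x,\psi]=t\,\psi(x)$ for all $\psi\in H^1(\R)$.

We first define the mass of $\nu$ as seen from a point $x$. Put
\begin{align}
  \beta_t(x)&:=\min_{\psi(x)=1}\Big(k_t[\psi]+\int\psi^2\,d\nu\Big)-t
  \notag\\
  &\phantom{:}=\min_{\phi(x)=0}\Big(k_t[\phi]+\int(v_x+\phi)^2\,d\nu\Big).
  \label{eq:beta}
\end{align}
Thus $1/(t+\beta_t)$ is the diagonal Green function of
$-\partial_x^2+\nu+t^2/4$, in which $\nu$ is \emph{repulsive}. From
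(\ref{eq:beta}) we read off that $0<\beta_t(x)\le\nu(\R)$, and that
$\beta_t(x)>\nu(\{x\})$ unless $\nu$ is concentrated at $x$.

The function $t\mapsto\beta_t(x)$ is continuous, because $t+\beta_t$ is
concave in $t^2$. It is also non-increasing. Indeed, the minimizer $\psi$
is non-negative and satisfies $\psi''\ge t^2\psi/4$ away from $x$. Hence
$\psi\le v_x$ and $\int\psi^2\,dy\le2/t$. Using $\psi$ as a trial function
for $s>t$ gives $\beta_s-\beta_t\le(s-t)^2/(2t)$, so the upper right
derivative of $\beta_t$ is at most zero.

There is therefore a unique $M(x)\in(0,\nu(\R)]$ with
\[
  \beta_{M(x)}(x)=M(x).
\]
The function $M$ is Borel, since $\beta_t$ is upper semicontinuous in $x$.
The local length $1/M(x)$ plays a role like that of the intervals in
\cite{Weidl} and of Otelbaev's function in \cite{FNR}. Finally, put
\[
  n_x(r)=\nu([x-r,x+r]),\qquad
  \Theta(x)=M(x)\int_0^\infty\Big(1-\frac{n_x(r)}{M(x)}\Big)_+^5\,dr .
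\]
The quantity $\Theta$ is dimensionless. If $\nu=c\delta_x$, then $M(x)=c$
and $\Theta(x)=0$. In every other case $M(x)>\nu(\{x\})$, and so
$\Theta(x)>0$.

\begin{theorem}[Remainder]\label{thm:rem}
For every finite measure $\nu\ge0$ on $\R$, $\nu\ne0$, the negative
eigenvalues of $-\partial_x^2-\nu$ satisfy
\[
  2\sum_j\sqrt{E_j}\le\nu(\R)-\frac1{240}\int\Theta\,d\nu .
\]
\end{theorem}

\begin{proof}
\emph{Step 1: a density for the deficit.}
Take $f(E)=2\sqrt E$ in Section \ref{sec:interval}, so that $\sigma=\nu$.
The operator $L_t=\cL_{t^2/4}$ on $L^2(\nu)$ has the kernel
$\e^{-t|x-y|/2}$. Let $(u_j)$ be an orthonormal eigenbasis with eigenvalues
$\lambda_j$, and let $P_t$ be the spectral projection for $(t,\infty)$. Put
$s_n(t)=S_n(t^2/4)$ and $t_j=2\sqrt{E_j}$. By the Birman--Schwinger
principle, $P_t$ has rank $N(t)=\#\{j:t_j>t\}$.

For a bounded function $\chi$ define
\begin{align}
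  \cQ_t[\chi]&:=\frac12\iint(\chi(x)-\chi(y))^2P_t(x,y)L_t(x,y)\,
     \nu(dx)\,\nu(dy)\notag\\
  &\phantom{:}=\tr(\chi^2P_tL_t)-\tr(\chi P_t\chi L_t)
   =\sum_{\lambda_j>t\ge\lambda_k}(\lambda_j-\lambda_k)
     \langle u_k,\chi u_j\rangle^2 .\label{eq:Q}
\end{align}
In the last step the terms with $\lambda_j,\lambda_k>t$ cancel in pairs.
So $\cQ_t$ is a non-negative quadratic form. Put
$p_t(z)=\cQ_t[1_{(-\infty,z]}]$.

For $t>0$ the map $t\mapsto L_t$ is $C^1$ in Hilbert--Schmidt norm, so each
$s_n$ is locally Lipschitz. If $n=N(t)$, then $s_n(t')\ge\tr P_tL_{t'}$
with equality at $t'=t$. For almost every $t$ this gives
\[
  -s_n'(t)=\frac12\iint|x-y|\,P_t(x,y)L_t(x,y)\,\nu(dx)\,\nu(dy)
  =\int p_t(z)\,dz .
\]
Fubini's theorem applies because $|x-y|L_t(x,y)$ is bounded. For
$0<\tau<t_1$ and $n=N(\tau)$, Theorem \ref{thm:comp} now reads
\[
  \sum_{j\le n}t_j\le s_n(\tau)-\int_\tau^\infty\!\!\int p_t(z)\,dz\,dt .
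\]
Since $s_n\le\nu(\R)$, letting $\tau\to0$ yields
\begin{equation}\label{eq:density}
  \cD\ge\int_0^\infty\!\!\int p_t(z)\,dz\,dt .
\end{equation}

\emph{Step 2: $p_t$ is not small at both ends of a light interval.}
Put
\[
  \omega_t(x)=\sum_{\lambda_j>t}(\lambda_j-t)\,u_j(x)^2\ge0
\]
and let $I=(z,z']$. From $P_t\le L_t/t$ we get
\[
  \|P_t1_I\|^2=\|1_IP_t1_I\|\le\tr(1_IL_t1_I)/t=\nu(I)/t .
\]
Since $1_I=1_{(-\infty,z']}-1_{(-\infty,z]}$, formula (\ref{eq:Q}) gives
\begin{align}
  2p_t(z)+2p_t(z')\ge\cQ_t[1_I]
  &\ge\sum_{\lambda_j>t}(\lambda_j-t)\,\|(1-P_t)1_Iu_j\|^2\notag\\
  &\ge\Big(1-\frac{\nu(I)}t\Big)\int_I\omega_t\,d\nu .\label{eq:local}
\end{align}

\emph{Step 3: averaging over intervals.}
Let $F(z)=\nu((-\infty,z])$ and fix $\theta\in(0,1)$. For $s\in\R$ the set
$W_s=\{z:s\le F(z)\le s+\theta t\}$ is an interval, possibly empty or
unbounded. Suppose $[c-b,c+b]\subset W_s$. Apply (\ref{eq:local}) to
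$I=(c-r,c+r]$, which has mass at most $\theta t$, and integrate over
$0<r<b$. The result is
\[
  \int_{c-b}^{c+b}p_t\,dz\ge
  \frac{1-\theta}2\int(b-|x-c|)_+\,\omega_t(x)\,\nu(dx).
\]
Exhausting $W_s$ by compact intervals, we obtain by monotone convergence
\[
  \int_{W_s}p_t\,dz\ge
  \frac{1-\theta}2\int\dist(x,\R\setminus W_s)\,\omega_t(x)\,\nu(dx).
\]
We integrate this over $s$. Each $z$ lies in $W_s$ for a set of $s$ of
measure $\theta t$. The inclusion $[x-r,x+r]\subset W_s$ holds when
$F(x+r)-\theta t\le s\le F(x-r)$, hence for a set of $s$ of measure at
least $(\theta t-n_x(r))_+$. After division by $t$ we find
\[
  \theta\int p_t\,dz\ge\frac{1-\theta}2
  \int\!\!\int_0^\infty\Big(\theta-\frac{n_x(r)}t\Big)_+dr\;
  \omega_t(x)\,\nu(dx).
\]
Now integrate over $\theta$, using
$\int_0^1(1-\theta)(\theta-a)_+\,d\theta=(1-a)_+^3/6$ for $a\ge0$:
\begin{equation}\label{eq:avg}
  \int p_t\,dz\ge\frac16\int\!\!\int_0^\infty
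  \Big(1-\frac{n_x(r)}t\Big)_+^3dr\;\omega_t(x)\,\nu(dx).
\end{equation}

\emph{Step 4: a lower bound for $\omega_t$.}
Give $H^1(\R)$ the inner product $k_t/t$. Then $v_x$ is a unit vector that
represents evaluation at $x$. With the restriction map $\cR$ into
$L^2(\nu)$ we have $L_t=\cR\cR^*$. For $\lambda_j>0$ the vectors
$\phi_j=\lambda_j^{-1/2}\cR^*u_j$ are normalized eigenvectors of
$T=\cR^*\cR$, and $\langle v_x,\phi_j\rangle=\lambda_j^{1/2}u_j(x)$. Hence,
for $\nu$-almost every $x$,
\[
  \omega_t(x)=\langle v_x,(1-t/T)_+v_x\rangle
  \ge\Big\langle v_x,\frac{T-t}{T+t}\,v_x\Big\rangle
  =1-2t\,\langle v_x,(T+t)^{-1}v_x\rangle ,
\]
where $(1-t/T)_+$ is zero on the kernel of $T$. The quadratic form of $T+t$
is $k_t[\psi]+\int\psi^2\,d\nu$, so
\[
  \langle v_x,(T+t)^{-1}v_x\rangle
  =\max_{\psi\ne0}\frac{\psi(x)^2}{k_t[\psi]+\int\psi^2\,d\nu}
  =\frac1{t+\beta_t(x)} .
\]
For $t\le M=M(x)$ we have $\beta_t(x)\ge M$, and therefore
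\begin{equation}\label{eq:omega}
  \omega_t(x)\ge\frac{M-t}{M+t}\ge\frac{M-t}{2M}.
\end{equation}
If $0\le m<M$, then
\[
  \int_m^M\frac{M-t}{2M}\Big(1-\frac mt\Big)^3dt
  \ge\frac1{2M^4}\int_m^M(M-t)(t-m)^3\,dt
  =\frac M{40}\Big(1-\frac mM\Big)^5 .
\]
Insert (\ref{eq:avg}) and (\ref{eq:omega}) into (\ref{eq:density}) and use
this with $m=n_x(r)$. We obtain $\cD\ge\frac1{240}\int\Theta\,d\nu$.
\end{proof}

Point masses that are far apart nearly saturate (\ref{eq:HLT}), so a small
deficit cannot force $\nu$ to be close to a single one. It does force $\nu$
to be close to a well separated sum $\sum m_i\delta_{x_i}$. The estimate is
uniform in the number of the masses and in their sizes.

\begin{corollary}[Stability]\label{cor:stab}
There is a universal constant $C$ with the following property. For every
$R\ge1$ and every finite $\nu\ne0$ there is an at most countable, possibly
empty, family of points $x_i$ and disjoint Borel sets $A_i$, with masses
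$m_i=\nu(A_i)>0$, such that
\[
  |x_i-x_k|\ge\frac R{\min(m_i,m_k)}\qquad\text{for } i\ne k
\]
and
\begin{equation}\label{eq:stab}
  \nu\Big(\R\setminus\bigcup_iA_i\Big)
  +\sum_im_i\int_{A_i}|x-x_i|\,\nu(dx)\le C\,\e^{48R}\,\cD .
\end{equation}
\end{corollary}

\begin{proof}
Put $b=4R+3\ge7$ and $\varepsilon=10^{-6}\e^{-2b}$. Call $x$ \emph{good} if
$\Theta(x)\le\varepsilon^6$ and \emph{bad} otherwise. By Theorem
\ref{thm:rem} the bad points have mass at most $240\,\varepsilon^{-6}\cD$.
We claim that every good $x$ satisfies
\begin{equation}\label{eq:good}
  n_x\big(1/M(x)\big)\ge\tfrac34M(x),\qquad
  n_x\big(b/M(x)\big)\le\tfrac54M(x).
\end{equation}

By translation and scaling we may take $x=0$ and $M(0)=1$. From
$\Theta(0)\ge\varepsilon(1-n_0(\varepsilon))_+^5$ we get
$n_0(\varepsilon)\ge1-\varepsilon$, which gives the first inequality. Let
$\phi$ be the minimizer in (\ref{eq:beta}) for $t=1$ and put
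$\psi=v_0+\phi$. Then
\[
  k_1[\phi]+\int\psi^2\,d\nu=1,\qquad
  \phi(y)^2\le\min(1,|y|)\,k_1[\phi].
\]
Thus $\psi\ge1-2\sqrt\varepsilon$ on $[-\varepsilon,\varepsilon]$. It
follows that $n_0(\varepsilon)\le(1-2\sqrt\varepsilon)^{-2}\le1.1$ and that
\[
  k_1[\phi]+\int_{|y|>\varepsilon}\psi^2\,d\nu
  \le1-(1-\varepsilon)(1-2\sqrt\varepsilon)^2
  \le5\sqrt\varepsilon=\frac{\e^{-b}}{200}.
\]
Consequently $\psi\ge\frac12\e^{-b/2}$ on $[-b,b]$, and then
$n_0(b)-n_0(\varepsilon)\le1/50$. This proves (\ref{eq:good}).

For good $x$ let $\rho(x)$ be the least $r\ge0$ with
$n_x(r)\ge\frac34M(x)$, and put $I_x=[x-\rho(x),x+\rho(x)]$. By
(\ref{eq:good}) and the definition of $\Theta$,
\begin{equation}\label{eq:rho}
  M(x)\rho(x)\le\min\big(1,\,4^5\,\Theta(x)\big).
\end{equation}
Suppose that $x$ and $y$ are good and that
\begin{equation}\label{eq:near}
  |x-y|\le\frac{b-1}{\min(M(x),M(y))},
\end{equation}
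say with $M(x)\le M(y)$. Then $I_x$ and $I_y$ both lie within distance
$b/M(x)$ of $x$, where the total mass is at most $\frac54M(x)$. So they
intersect, and $M(y)\le2M(x)$. Conversely, $I_x\cap I_y\ne\emptyset$
implies (\ref{eq:near}). If $I_y$ meets both $I_x$ and $I_z$, then
\[
  |x-z|\le\rho(x)+2\rho(y)+\rho(z)\le\frac6{\min(M(x),M(z))}.
\]
Hence (\ref{eq:near}) is an equivalence relation on the good points. Its
classes $A_i$ are at distance at least $(b-1)/\nu(\R)$ from each other, so
they are Borel and at most countable in number.

The compact intervals $I_x$, $x\in A_i$, meet pairwise and thus have a
common point $x_i$. For $x\in A_i$ the whole class lies within $3/M(x)$ of
$x$, so $m_i=\nu(A_i)\le\frac54M(x)$. By (\ref{eq:rho}),
\[
  m_i\,|x-x_i|\le\tfrac54\,4^5\,\Theta(x)\qquad\text{for }x\in A_i .
\]
Theorem \ref{thm:rem} now bounds the sum in (\ref{eq:stab}) by a constant
times $\cD$.

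Finally choose $y_i\in A_i$ and discard the classes with $m_i<M(y_i)/4$.
The intervals $I_{y_i}$ are disjoint, and every good point of $I_{y_i}$
belongs to $A_i$. For a discarded class, $I_{y_i}$ therefore carries bad
mass at least $\frac34M(y_i)-m_i\ge m_i$. So the mass outside the remaining
classes is at most $480\,\varepsilon^{-6}\cD$, and $\varepsilon^{-6}$ is a
constant times $\e^{48R}$. For two remaining classes, (\ref{eq:near}) fails
for $y_i,y_k$, and so
\[
  |x_i-x_k|\ge|y_i-y_k|-\rho(y_i)-\rho(y_k)
  \ge\frac{b-3}{\min(M(y_i),M(y_k))}\ge\frac R{\min(m_i,m_k)} .
  \qedhere
\]
\end{proof}

\noindent\textbf{Remark.} The linear dependence on $\cD$ in (\ref{eq:stab})
is optimal, and exponential growth in $R$ cannot be avoided. For
$\nu=\delta_0+\delta_r$ the numbers $t_j$ are the positive solutions of
$t=1\pm\e^{-tr/2}$. Either an atom is left out of $\bigcup A_i$, or the two
atoms lie in the same $A_i$, or they lie in different ones. The left side
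of (\ref{eq:stab}) is accordingly at least $\min(1,2r,R-r)$. For small $r$
this equals $2r$, while $\cD\le1-\e^{-r}\le r$. For $r=R/2$ and large $R$
it equals $1$, while $t_2\ge1/2$ and hence $\cD\le\e^{-R/8}$.

\begin{thebibliography}{99}
\small

\bibitem{AL} M.~Aizenman and E.~H.~Lieb:
\textit{On semi-classical bounds for eigenvalues of Schr\"odinger
operators.} Phys.\ Lett.\ \textbf{66A} (1978), 427--429.

\bibitem{BS} R.~B.~Bapat and V.~S.~Sunder:
\textit{On majorization and Schur products.}
Linear Algebra Appl.\ \textbf{72} (1985), 107--117.

\bibitem{Bargmann} V.~Bargmann:
\textit{On the number of bound states in a central field of force.}
Proc.\ Nat.\ Acad.\ Sci.\ U.S.A.\ \textbf{38} (1952), 961--966.

\bibitem{CFL} E.~A.~Carlen, R.~L.~Frank and E.~H.~Lieb:
\textit{Stability estimates for the lowest eigenvalue of a Schr\"odinger
operator.} Geom.\ Funct.\ Anal.\ \textbf{24} (2014), 63--84.

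\bibitem{DaH} E.~B.~Davies and E.~M.~Harrell:
\textit{Conformally flat Riemannian metrics, Schr\"odinger operators, and
semiclassical approximation.}
J.\ Differential Equations \textbf{66} (1987), 165--188.

\bibitem{DH} S.~Demirel and E.~M.~Harrell:
\textit{On semiclassical and universal inequalities for eigenvalues of
quantum graphs.} Rev.\ Math.\ Phys.\ \textbf{22} (2010), 305--329.

\bibitem{DF} S.~Demirel-Frank:
\textit{Sharp eigenvalue bounds on quantum star graphs.} arXiv:1503.06915.

\bibitem{EF} T.~Ekholm and R.~L.~Frank:
\textit{Lieb--Thirring inequalities on the half-line with critical
exponent.} J.\ Eur.\ Math.\ Soc.\ \textbf{10} (2008), 739--755.

\bibitem{EFK} T.~Ekholm, R.~L.~Frank and H.~Kova\v r\'\i k:
\textit{Eigenvalue estimates for Schr\"odinger operators on metric trees.}
Adv.\ Math.\ \textbf{226} (2011), 5165--5197.

\bibitem{FSW} R.~L.~Frank, B.~Simon and T.~Weidl:
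\textit{Eigenvalue bounds for perturbations of Schr\"odinger operators and
Jacobi matrices with regular ground states.}
Comm.\ Math.\ Phys.\ \textbf{282} (2008), 199--208.

\bibitem{FNR} R.~Fulsche, M.~Nursultanov and G.~Rozenblum:
\textit{Negative eigenvalue estimates for the 1D Schr\"odinger operator
with measure-potential.} arXiv:2408.05980.

\bibitem{HLW} D.~Hundertmark, A.~Laptev and T.~Weidl:
\textit{New bounds on the Lieb--Thirring constants.}
Invent.\ Math.\ \textbf{140} (2000), 693--704.

\bibitem{HLT} D.~Hundertmark, E.~H.~Lieb and L.~E.~Thomas:
\textit{A sharp bound for an eigenvalue moment of the one-dimensional
Schr\"odinger operator.}
Adv.\ Theor.\ Math.\ Phys.\ \textbf{2} (1998), 719--731.

\bibitem{HS} D.~Hundertmark and B.~Simon:
\textit{Lieb--Thirring inequalities for Jacobi matrices.}
J.\ Approx.\ Theory \textbf{118} (2002), 106--130.

\bibitem{LT} E.~H.~Lieb and W.~Thirring:
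\textit{Inequalities for the moments of the eigenvalues of the
Schr\"odinger Hamiltonian and their relation to Sobolev inequalities.}
In: Studies in Mathematical Physics, Princeton University Press (1976),
269--303.

\bibitem{OpenAI} OpenAI:
\textit{Sharp one-dimensional Lieb--Thirring constants};
\textit{Sharp one-dimensional Lieb--Thirring inequalities for matrix
potentials};
\textit{Equality cases in the sharp one-dimensional matrix Lieb--Thirring
inequality.}
Preprints, September and October 2026, github.com/openai/math.

\bibitem{RS} L.~Read and M.~R.~Schulz:
\textit{The sharp one-dimensional Lieb--Thirring inequality for the sum of
eigenvalues.} arXiv:2609.10478.

\bibitem{Teschl} G.~Teschl:
\textit{Mathematical Methods in Quantum Mechanics.}
Graduate Studies in Mathematics \textbf{99}, American Mathematical Society
(2009).

\bibitem{Weidl} T.~Weidl:
\textit{On the Lieb--Thirring constants $L_{\gamma,1}$ for
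$\gamma\ge1/2$.} Comm.\ Math.\ Phys.\ \textbf{178} (1996), 135--146.

\end{thebibliography}
\end{document}
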